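# Universal quark–antiquark conversion on supersymmetric Q-balls with color, flavor and a smooth surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quark incident on a supersymmetric Q-ball can be reflected as an antiquark. The probability has been calculated for a colorless quark and a step-function profile. We derive it for an arbitrary squark and slepton flat direction, with its full color and flavor structure and with a smooth profile. Each broken gauge generator supplies one converting channel. All these channels have the same conversion probability, independent of the gauge couplings, the gaugino masses and the shape of the surface, up to an error that we bound. We also find the radius at which the reflection occurs, which makes the error second order in the surface thickness. On the $udd$ Q-ball, eight right-handed and four left-handed quark states are converted. At high energy a right-handed light quark that hits the ball becomes an antiquark with color-averaged probability $8/9$.

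## I. Introduction

Supersymmetric extensions of the Standard Model contain Q-balls [1] made of squarks and sleptons. With gauge-mediated supersymmetry breaking, large baryonic Q-balls are stable and may be the dark matter [2]. Their signals in detectors and their effect on neutron stars depend on what happens to a quark at the surface [3].

Kusenko, Loveridge and Shaposhnikov [4] showed that mixing with the gluino reflects a quark as an antiquark with a probability of order one. They used a $3\times3$ mass matrix and a flat step-function boundary, and found that on average half of the quarks are converted. Kamada, Kuwahara and Watanabe [5] extended the calculation to include the energy cost $2\omega$ of the conversion at oblique incidence and for a spherical ball. They kept the colorless model and the step function, and noted that the true profile is needed to determine the reflecting radius.

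The related problem of Q-ball decay has been treated analytically for a step [6] and numerically for smooth profiles [7]. It is known from that work that higgsino exchange also contributes [8].

Neither simplification is automatically harmless. A real flat direction involves several colors, flavors and gauginos, and their mass matrices at different depths do not commute. The reflection takes place where the mixing is comparable to the gaugino mass, and there the profile varies on the same scale as the heavy wave functions. Such a wall could in principle bind a light state that changes the low-energy scattering.

The purpose of this paper is to remove both simplifications. We prove that the surface imposes a bag boundary condition [9] on a definite subspace of the matter fermions, with an error bound that does not depend on the field strength deep inside. Positivity properties of the gaugino and higgsino mass matrices exclude the dangerous bound states for every profile. We then calculate the reflecting radius and the probabilities for the $udd$ direction.

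The bag condition is known to be the limit of a large Dirac mass [10], and similar conditions describe Andreev reflection [11]. For a single channel with a step boundary, our amplitudes reduce to the heavy-mass limit of the problem solved in Ref. [5]. What is new is their validity for the actual mass matrix and profile, the identification of the converting states, and the next order in the wall thickness.

## II. Interactions of quarks with a smooth Q-ball

### A. The Q-ball background

We collect the scalar components of the left-handed matter superfields into a vector and write

$$\varphi=f(r)\,e^{-i\omega t}\,\hat\varphi ,\qquad f\ge0 .\tag{1}$$

Here $\hat\varphi$ is a fixed unit vector along a $D$- and $F$-flat direction [12]. The profile $f$ is bounded, piecewise continuous and decays at least exponentially. It need not be monotonic.

As in Refs. [4,5], the background is classical and fixed, the Higgs and gauge fields vanish, and the matter fermions are massless outside the ball. We use the renormalizable, $R$-parity conserving MSSM. We take the gaugino masses to have a common phase, as in minimal gauge mediation, and rotate them to be positive.

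### B. Structure of the fermion mass term

The matter fermions $\psi$ couple to the $N$ gauginos $\lambda^a$ through

$${\cal L}=-f e^{i\omega t}\,\lambda^a\, e_a^\dagger\psi-\tfrac12 M_a\lambda^a\lambda^a+{\rm h.c.},\qquad e_a=\sqrt2\,g_aT^a\hat\varphi .\tag{2}$$

The imaginary part of $e_a^\dagger e_b$ is proportional to $\hat\varphi^\dagger[T^a,T^b]\hat\varphi$, which vanishes by $D$-flatness. The real span of the $e_a$ therefore has a basis $\hat e_1,\dots,\hat e_n$ that is orthonormal in the Hermitian product. Its dimension $n$ is the number of broken generators.

Write $e_a=\sum_\alpha b_{\alpha a}\hat e_\alpha$, where $b$ is real and of rank $n$. Only the fields $\psi_\alpha=\hat e_\alpha^\dagger\psi$ enter Eq. (2). Extracting $e^{-i\omega t}$ from them gives them a chemical potential $\mu=\omega$ and leaves the static mass matrix

$${\cal M}(r)=\begin{pmatrix}0&f\,b\\ f\,b^T&M\end{pmatrix},\qquad M={\rm diag}(M_a)>0 .\tag{3}$$

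The superpotential ${\cal W}$ couples a higgsino $\tilde H$ to the combination ${\cal W}_{Hi}\psi_i$. The $F$-term ${\cal W}_H$ vanishes on the whole gauge orbit of $\varphi$, and differentiating along the orbit gives ${\cal W}_{Hi}(T^a\varphi)_i=0$. Hence the matter fermions that couple to higgsinos are orthogonal to all the $\hat e_\alpha$. They form a separate sector, with $\mu=-\omega$. Matter fermions in neither sector propagate freely.

### C. The boundary condition at the surface

Consider either sector, with $n$ light fields, $N$ heavy fields and a complex symmetric matrix ${\cal M}(r)$. Let $\chi$ be the column of Weyl fields and $\eta=i\sigma^2\chi^*$. Modes of frequency $E$ in the rotating frame obey

$$(E+\hat\mu-i\boldsymbol\sigma\!\cdot\!\nabla)\chi={\cal M}^\dagger\eta,\qquad (E-\hat\mu+i\boldsymbol\sigma\!\cdot\!\nabla)\eta={\cal M}\chi ,$$

where $\hat\mu$ equals $\mu$ on light fields and zero on heavy ones. The light parts of $\chi$ and $\eta$ describe a particle of energy $E+\mu$ and an antiparticle of energy $E-\mu$.

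At fixed angular momentum $j$, put $k=j+\frac12$ and expand $r\chi$ and $r\eta$ in the two spinor harmonics with $\boldsymbol\sigma\cdot\hat{\bf r}=\pm1$. In terms of Pauli matrices $s_i$ acting on this doublet, $\boldsymbol\sigma\cdot\nabla$ becomes $s_3(\partial_r-ks_1/r)$. With $\xi=is_3\eta$ and $Y=(\chi,\xi)$ we obtain

$$Y'=({\cal A}+V)Y,\qquad {\cal A}=\begin{pmatrix}0&{\cal M}^\dagger\\ {\cal M}&0\end{pmatrix},\qquad V=\rho\Big(\frac kr s_1-iEs_3\Big)-i\hat\mu s_3 .\tag{4}$$

Here $\rho={\rm diag}(1,-1)$ acts on $(\chi,\xi)$. The radial flux $-Y^\dagger\rho s_3Y$ is conserved.

A *scattering solution* has $Y(0)=0$ and is bounded at infinity. Its light part $q$ approaches a free wave $q_0=(\chi_0,\xi_0)$, which obeys $q_0'=Vq_0$. A *planar solution* is a solution of $Z'={\cal A}Z$ on the whole line, with ${\cal M}$ continued as a constant to $r<0$.

We describe the wall by a radius $R$, a thickness $d$ and a number $A\ge1$, subject to three conditions.

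1. For $r\ge R$ we have $\|{\cal M}-{\rm diag}(0,M)\|\le (A/d)\,e^{-(r-R)/d}$. The singular values of the heavy mass matrix $M$ lie in $[1/d,A/d]$.
2. There is a constant symmetric matrix $S$ with $\|S\|\le1$ such that the Hermitian part of $S^\dagger{\cal M}$ is at least $1/(Ad)$ for $r\le R$.
3. Let $F(Y)=2\,{\rm Re}\,\xi^\dagger S\chi$. Every planar solution that vanishes as $r\to+\infty$ has $F(Z(R))\le-|Z(R)|^2/A$.

The second condition says that the interior is gapped, and the third excludes a zero mode on the wall. We verify all three in Sec. II D.

**Under these conditions there is a unitary $n\times n$ matrix $U$, depending only on ${\cal M}(r)$, such that every scattering solution satisfies**

$$|\xi_0(R)-U\chi_0(R)|\le C\epsilon\,|q_0(R)|,\qquad \epsilon=d\,\big(|E|+|\mu|+k/R\big),\tag{5}$$

**whenever $\epsilon\le\epsilon_0$. The constants $C$ and $\epsilon_0>0$ depend only on $A$.**

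In the proof we set $d=1$ and $z=r-R$. The letter $C$ denotes constants depending only on $A$.

*The interior.* The centrifugal term drops out of the derivative of $F(Y)$, because $\rho$ anticommutes with the matrix that defines $F$. The mass term contributes twice the Hermitian parts of $S^\dagger{\cal M}$ and of its transpose ${\cal M}S^\dagger$. For small $\epsilon$, condition 2 then gives $F'\ge|Y|^2/A\ge F/A$. Since $Y(0)=0$,

$$F(Y(R))\ge0,\qquad \int_0^r|Y|^2\,dr\le A\,e^{z/A}|Y(R)|^2\quad(r\le R).\tag{6}$$

The same holds for planar solutions that vanish at $-\infty$, with the integral starting there. No upper bound on ${\cal M}$ has been used.

*The exterior.* Write ${\cal A}={\cal A}_\infty+\delta{\cal A}$, and let $\lambda$ be the heavy part of $Y$. Let $G$ be the propagator of $q'=Vq$, and let $g$ be the decaying Green function of $\partial_r-{\cal A}_\infty$ on the heavy fields. Then $\|G(r,r')\|\le e^{\epsilon|r-r'|}$ and $\|g(s)\|\le e^{-|s|}$. A bounded solution satisfies, for $r\ge r_1$,

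$$\begin{aligned}
q(r)&=q_0(r)-\int_r^\infty G(r,r')\,[\delta{\cal A}\,Y]_q\,dr',\\
\lambda(r)&=e^{{\cal A}_\infty(r-r_1)}\nu+\int_{r_1}^\infty g(r-r')\,[\delta{\cal A}\,Y+VY]_\lambda\,dr' .
\end{aligned}\tag{7}$$

Here $\nu$ is the projection of $\lambda(r_1)$ on the negative eigenvalues of ${\cal A}_\infty$.

Fix $r_1-R$ so that $Ae^{-(r_1-R)}$ is a small numerical constant. For small $\epsilon$, Eqs. (7) are then a contraction for $Y-q_0$, both in the supremum norm and with weight $e^{z/2}$. The data $(q_0(R),\nu)$ thus determine the solution.

Let $Z$ be the planar solution with the same data, so that its limit at $+\infty$ is $Z_\infty=q_0(R)$. Setting $V=0$ changes the terms of Eqs. (7) by $O(\epsilon)$ in the weighted norm. Extending the estimates to $[R,r_1]$ by Gronwall's inequality, we find for $r\ge R$

$$\begin{aligned}
|Y-q_0|+|Z-Z_\infty|&\le Ce^{-z/2}\big(|q_0(R)|+|\nu|\big),\\
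|(Y-q_0)-(Z-Z_\infty)|&\le C\epsilon\,e^{-z/2}\big(|q_0(R)|+|\nu|\big).
\end{aligned}\tag{8}$$

*Control of the heavy fields.* Let $Z^0$ be the planar solution with data $(0,\nu)$. It vanishes at $+\infty$, and $|\nu|\le C|Z^0(R)|$. By Eq. (8), the difference $\delta=Y(R)-Z^0(R)$ obeys $|\delta|\le C(|q_0(R)|+\epsilon|\nu|)$. Condition 3 and Eq. (6) give

$$|Z^0(R)|^2/A\le F(Y(R))-F(Z^0(R))\le2|Z^0(R)|\,|\delta|+|\delta|^2 .$$

Hence $|Z^0(R)|\le C|\delta|$, and for small $\epsilon$

$$|\nu|\le C|q_0(R)| .\tag{9}$$

*The matrix $U$.* Call a planar solution a *wall solution* if it vanishes at $-\infty$ and is bounded at $+\infty$. For each spin component, the planar equation has $2(n+N)$ solutions. Those vanishing at $-\infty$ form a space of dimension $n+N$, because ${\cal A}$ is invertible there and anticommutes with $\rho$. Those bounded at $+\infty$ form a space of dimension $2n+N$. There are therefore at least $n$ independent wall solutions.

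For a wall solution $w$, the quantity $w^\dagger\rho w$ is constant and hence zero, so $|\chi_\infty|=|\xi_\infty|$. The argument leading to Eq. (9) applies to $w$ and shows that $w_\infty$ determines it. It follows that there are exactly $n$ wall solutions, and that their limits are $w_\infty=(a,Ua)$ with $U$ unitary.

*Matching.* For a wall solution, $(w^\dagger\rho Y)'=w^\dagger\rho VY$. Likewise $(w_\infty^\dagger\rho q_0)'=w_\infty^\dagger\rho Vq_0$. Subtracting and integrating gives the exact identity

$$w_\infty^\dagger\rho\,q_0(R)=w^\dagger\rho Y\big|_{r_0}+\int_{r_0}^\infty\!\Big[w^\dagger\rho VY-\theta(z)\,w_\infty^\dagger\rho Vq_0\Big]dr .\tag{10}$$

By Eq. (6) we can choose $r_0\in[R/4,R/2]$ so that $w$ and $Y$ are both exponentially small in $R$ there. Since $\epsilon\ge1/R$, the first term on the right is $O(\epsilon^2)|a||q_0(R)|$.

In the integral $\|V\|\le4\epsilon$, so Eqs. (6), (8) and (9) bound it by $C\epsilon|a||q_0(R)|$. The left side equals $a^\dagger(\chi_0-U^\dagger\xi_0)$ with $a$ arbitrary. This proves Eq. (5).

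### D. Gaugino and higgsino walls

For real ${\cal M}$, the planar equation separates. The combinations $y_\pm=(\chi\pm\xi)/\sqrt2$ obey $y_\pm'=\pm{\cal M}y_\pm$. For real $S$ we also have $F=y_+^\dagger Sy_+-y_-^\dagger Sy_-$.

*Gauginos.* Let $M_{\min}$ and $M_{\max}$ be the extreme gaugino masses, and let $b_{\min}$ be the smallest nonzero singular value of $b$. Choose $R$ so that $fb_{\min}\ge M_{\max}$ for $r\le R$. Condition 1 holds with $d$ the larger of $1/M_{\min}$ and the decay length of $f$.

The key property of Eq. (3) is that $J={\rm diag}(-1_n,1_N)$ satisfies $\{J,{\cal M}\}=2\,{\rm diag}(0,M)$, whatever the profile. If $\lambda_\pm$ are the heavy parts of $y_\pm$, then

$$(y_\pm^\dagger Jy_\pm)'=\pm2\lambda_\pm^\dagger M\lambda_\pm .\tag{11}$$

For a solution vanishing at $+\infty$ this gives

$$\big(y_+^\dagger Jy_+-y_-^\dagger Jy_-\big)_{R}=-2\int_R^\infty\big(\lambda_+^\dagger M\lambda_++\lambda_-^\dagger M\lambda_-\big)dr .$$

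The right side vanishes only if $\lambda_\pm=0$. In that case the light part is constant and hence zero. The space of such solutions is finite-dimensional, so the right side is at most $-\gamma_0|Z(R)|^2$. The constant $\gamma_0>0$ depends only on the wall at $r\ge R$.

Now put $o=(bb^T)^{-1/2}b$ and

$$S=\frac1{1+c}\left[J+c\begin{pmatrix}0&o\\ o^T&0\end{pmatrix}\right],\qquad c=\min\Big(\frac{\gamma_0}2,\frac{M_{\min}}{M_{\max}}\Big).$$

Condition 3 holds because $c\le\gamma_0/2$. For $r\le R$ and $y=(\psi,\lambda)$,

$$(1+c)\,{\rm Re}\,y^\dagger S{\cal M}y\ \ge\ M_{\min}|\lambda|^2+cfb_{\min}|\psi|^2-cM_{\max}|\psi||\lambda|\ \ge\ \tfrac c2M_{\max}|y|^2 ,$$

which is condition 2. The resulting $A$ does not depend on the profile at $r<R$.

Finally, integrate Eq. (11) over the whole line for a wall solution:

$$-|y_+(\infty)|^2=2\int\lambda_+^\dagger M\lambda_+\,dr .$$

Both sides must vanish, so $y_+\equiv0$. Thus

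$$U=-1\tag{12}$$

in the basis $\hat e_\alpha$, **for every flat direction and profile, and for all gauge couplings and positive gaugino masses.**

*Higgsinos.* For the $udd$ direction we will need the chain $(\psi_1,\tilde H_u,\tilde H_d,\psi_2)$, with

$${\cal M}=\begin{pmatrix}0&\Delta_u&0&0\\ \Delta_u&0&\mu_H&0\\ 0&\mu_H&0&\Delta_d\\ 0&0&\Delta_d&0\end{pmatrix},\qquad \Delta_{u,d}\propto f(r).\tag{13}$$

Field redefinitions make all entries nonnegative. Choose $R$ so that $\min(\Delta_u,\Delta_d)\ge\mu_H$ for $r\le R$, with $f$ not identically zero beyond $R$. Condition 1 holds as before.

Take $S=\sigma^1\oplus\sigma^1$. The Hermitian part of $S{\cal M}$ is at least $\min(\Delta_u,\Delta_d)-\mu_H/2$, which gives condition 2.

Up to normalization, the equation $y'=-{\cal M}y$ has one solution vanishing at $+\infty$. It satisfies

$$y(r)=e^{-\mu_Hz}(0,1,1,0)^T+\int_r^\infty e^{{\cal M}_\infty(r'-r)}\,({\cal M}-{\cal M}_\infty)\,y(r')\,dr' .$$

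The iteration converges with weight $e^{\mu_Hz}$, and every term is nonnegative. All four components of $y(R)$ are therefore positive, and $y^TSy>0$.

The matrix $\Sigma={\rm diag}(1,-1,1,-1)$ anticommutes with both ${\cal M}$ and $S$. A general decaying solution thus has $y_+=c_+\Sigma y$ and $y_-=c_-y$, and

$$F=-(|c_+|^2+|c_-|^2)\,y^TSy<0 .$$

This is condition 3. The $U(1)$ symmetry generated by $\Sigma$ forces $U$ to be off-diagonal, so each end of the chain is converted into the antiparticle of the other.

### E. Quark scattering

Let the incident particle have energy $p=E+\mu$, and let the antiparticle have energy $\tilde p=p-2\mu>0$. Define

$$\hat h_l(x)=x\,h_l^{(1)}(x),\qquad h_\pm=\tfrac12(\hat h_{k-1}\pm i\hat h_k).$$

The Wronskian gives $|h_+|^2-|h_-|^2=1$. A tilde will indicate the argument $\tilde pr$ in place of $pr$. The recurrence relations for $\hat h_l$ show that the free wave is

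$$\chi_0=c\begin{pmatrix}h_+^*\\h_-^*\end{pmatrix}+\alpha\begin{pmatrix}h_-\\h_+\end{pmatrix},\qquad \xi_0=U\beta\begin{pmatrix}\tilde h_+\\-\tilde h_-\end{pmatrix}.$$

The flavor vectors $c$, $\alpha$ and $U\beta$ are the flux-normalized amplitudes of the incident particle, the outgoing particle and the outgoing antiparticle.

Imposing $\xi_0=U\chi_0$ at $x=pR$ and $\tilde x=\tilde pR$, we find

$$\beta=\frac cD,\qquad \alpha=-\frac{h_+^*\tilde h_-+h_-^*\tilde h_+}{D}\,c,\qquad D=h_+\tilde h_++h_-\tilde h_- .$$

One checks that $|D|^2=1+|h_+^*\tilde h_-+h_-^*\tilde h_+|^2\ge1$. Flux conservation gives $|q_0(R)|\le C(|h_+|+|\tilde h_+|)|c|$. Equation (5) therefore bounds the error in both amplitudes by $C\epsilon(|h_+|+|\tilde h_+|)^2|c|$.

The matrix $U$ drops out of the total probability. Let $\Pi$ be the projector on the light fields of the sector. A matter fermion with normalized color and flavor vector $c$ is converted in that sector with probability

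$$\boxed{\;P=|\Pi c|^2\,P_k+O(\epsilon),\qquad P_k=\frac{4}{\big|\hat h_{k-1}(x)\hat h_{k-1}(\tilde x)-\hat h_k(x)\hat h_k(\tilde x)\big|^2}\;}\tag{14}$$

at fixed $k$, $x$ and $\tilde x$. By unitarity, the reverse process has the same probability.

In the gaugino sector $\Pi=\sum_\alpha\hat e_\alpha\hat e_\alpha^\dagger$, and by Eq. (12) the antiparticle emerges in the state $\sum_\alpha\hat e_\alpha^*(\hat e_\alpha^\dagger c)$. Summing over incident species gives $nP_k$, one unit for each broken generator.

For $j=\frac12$,

$$P_1=\frac{4x^2\tilde x^2}{4x^2\tilde x^2+1+4\omega^2R^2}.$$

With the gauge-mediation value $|\omega|R=\pi$, this is already $0.989$ at $p=3|\omega|$.

For large $x$ and $\tilde x$, set $k=x\sin\theta=\tilde x\sin\tilde\theta$. Debye's expansion [13] gives $|\hat h_k|^2\to1/\cos\theta$ and $\hat h_k/\hat h_{k-1}\to\sin\theta-i\cos\theta$. Hence

$$P_k\to\frac{\cos\theta\cos\tilde\theta}{\cos^2[(\theta+\tilde\theta)/2]},$$

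in agreement with the planar amplitude of Ref. [5].

The thin-wall cross section per channel is $\sigma=(2\pi/p^2)\sum_kkP_k$. Let $x\to\infty$ with $\tilde x/x\to1$, and fix $\delta>0$.

- For $k<(1-\delta)x$, the last formula gives $P_k\to1$.
- For $k>(1+\delta)x$, the recurrence relation gives $|\hat h_k/\hat h_{k-1}|\ge(2k-1)/x-1$, so $P_k$ falls geometrically.
- In between, $P_k\le1$.

Letting $\delta\to0$ gives $\sigma\to\pi R^2$.

### F. The reflecting radius

So far $R$ is defined only up to a distance of order $d$. In the gaugino sector the ambiguity can be removed.

By Eq. (12), the wall solutions are $(ya,-ya)$. Here $y(r)$ is a real $(n+N)\times n$ matrix obeying $y'=-{\cal M}y$, whose light part tends to the identity. Define

$$L=\int_{-\infty}^\infty\big[y^Ty-\theta(r-R)\big]\,dr .\tag{15}$$

Choose the basis $\hat e_\alpha$ to diagonalize $L$, with eigenvalues $\ell_\alpha$. The radii $R_\alpha=R-\ell_\alpha$ do not depend on the choice of $R$. We claim that

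$$(\chi_0+\xi_0)_\alpha\big|_{r=R_\alpha}=O(\epsilon^2)\,|q_0(R)| .\tag{16}$$

To prove this, again set $d=1$ and normalize $|q_0(R)|=1$. Let $W$ be the wall solution with $W_\infty=(\chi_0(R),-\chi_0(R))$, and let $\nu_W$ be its heavy data. Equation (5) gives $W_\infty=q_0(R)+O(\epsilon)$.

The difference $X=Y-W$ obeys $X'={\cal A}X+VY$. On $[r_0,R]$ we then have $F(X)'\ge|X|^2/A-C\epsilon^2|Y|^2$. Choosing $r_0$ so that $W$ is also exponentially small there, we obtain

$$F(X(R))\ge\frac1A\int_{r_0}^R|X|^2dr-C\epsilon^2 .$$

By Eq. (8), $X(R)$ is within $O(\epsilon)$ of the decaying planar solution with data $(0,\nu-\nu_W)$. Condition 3 now gives $\nu-\nu_W=O(\epsilon)$ and $\int_{r_0}^R|X|^2dr=O(\epsilon^2)$.

We may therefore replace $Y$ by $W$, and $q_0$ by $W_\infty$, in the integral (10), with an error $O(\epsilon^2)$. We may also replace $V(r)$ by $V(R)$, because they differ by at most $C\epsilon^2|z|$ and the remaining factors decay exponentially.

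The term containing $\hat\mu$ vanishes, since $\xi=-\chi$ in both $w$ and $W$. With $v=ks_1/R-iEs_3$, Eq. (10) becomes

$$(\chi_0+\xi_0)(R)=2Lv\,\chi_0(R)+O(\epsilon^2).$$

The free equation gives $(\chi_0+\xi_0)'=2v\chi_0+O(\epsilon^2)$ at $R$. A Taylor expansion to $R_\alpha$ then yields Eq. (16). Consequently, **Eq. (14) holds in channel $\alpha$ with error $O(\epsilon^2)$ if $R$ is replaced by $R_\alpha$.**

The tail of a gauge-mediated Q-ball is $f\propto e^{-\kappa r}/r$, where $\kappa^2=m_\varphi^2-\omega^2$ and $m_\varphi$ is the soft scalar mass. Let us evaluate Eq. (15) for a purely exponential wall and one gaugino of mass $M$.

Write the off-diagonal mass as $\Delta=\kappa t$, with $t=e^{-\kappa(r-r_*)}$, and put $\tau=\frac12(1+M/\kappa)$. The light and heavy components of the wall solution are

$$y_\psi=\frac{2^{1-\tau}}{\Gamma(\tau)}\,t^\tau K_\tau(t),\qquad y_\lambda=-\frac{2^{1-\tau}}{\Gamma(\tau)}\,t^\tau K_{\tau-1}(t).$$

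Equation (11) gives $\int y_\lambda^2\,dr=1/(2M)$. The standard integral of $t^{s-1}K_\tau^2$ [13] gives

$$\int_0^\infty t^{s-1}y_\psi^2\,dt=\frac{2^{s-1}\Gamma(\frac s2)\,\Gamma(\tau+\frac s2)^2\,\Gamma(2\tau+\frac s2)}{\Gamma(\tau)^2\,\Gamma(2\tau+s)}=\frac1s+c_0+O(s).$$

The constant is $c_0=\ln2-\frac12\gamma_E+\Psi(\tau)-\frac12\Psi(2\tau)$, where $\Psi$ is the digamma function. It follows that $R_\alpha=r_*-c_0/\kappa-1/(2M)$. Equivalently, the reflecting radius is the point at which

$$\Delta(R_\alpha)=2\kappa\,\exp\Big[\Psi(\tau)-\tfrac12\Psi(2\tau)-\tfrac12\gamma_E+\frac{\kappa}{2M}\Big].\tag{17}$$

For $M=\kappa$ this gives $\Delta=2e^{-\gamma_E}\kappa$. For $M\gg\kappa$ it says that the seesaw mass $\Delta^2/M$ equals $e^{-\gamma_E}\kappa$.

### G. The $udd$ Q-ball

Take the direction $\bar u\,\bar d\,\bar s$. Arrange these three fields and their three colors in a $3\times3$ matrix, so that $\hat\varphi=\mathbb 1/\sqrt3$. A positive baryon number corresponds to $\omega<0$. In both sectors, a quark of energy $p$ then returns as an antiquark of energy $p-2|\omega|$.

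The vectors $e_a$ span the traceless Hermitian matrices. The hypercharge generator adds no new direction, so $n=8$. Seven channels couple to the gluino alone, and Eq. (17) applies to them with $\Delta=g_sf/\sqrt3$. The eighth also couples to the bino.

On the right-handed quarks, conversion acts as

$$c\ \longrightarrow\ \big(c-\tfrac13\,\mathbb 1\,{\rm tr}\,c\big)^T .$$

This exchanges color and flavor, the pattern familiar from color-flavor locking [14]. An off-diagonal state is converted with weight one. A diagonal state keeps its flavor with weight $4/9$ and goes into each other flavor with weight $1/9$. Averaging over colors gives Table I.

| Incident quark | $\bar u$ | $\bar d$ | $\bar s$ | Total |
|---|---|---|---|---|
| $u_R$ | 4/27 | 10/27 | 10/27 | 8/9 |
| $d_R$ | 10/27 | 4/27 | 10/27 | 8/9 |
| $s_R$ | 10/27 | 10/27 | 4/27 | 8/9 |

*Table I. Color-averaged conversion probabilities of right-handed quarks, in units of $P_k$.*

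The left-handed quarks couple to the higgsinos. One doublet, of color 1, couples to $\tilde H_u$. An orthogonal doublet, built from colors 2 and 3, couples to $\tilde H_d$. Their weak components form two copies of the chain (13).

Provided that the condensate makes $\Delta_u$ and $\Delta_d$ larger than $\mu_H$ in the interior, these chains supply four more converting channels, for a total of twelve. Their wall lies deeper and can be thicker, because the Yukawa couplings are small.

Neglecting quark mixing and $y_d^2/y_s^2$, the four conversions are

$$u_L\to\bar s,\qquad d_L\to\bar c,\qquad s_L\to\bar u,\qquad c_L\to\bar d .$$

Each has color-averaged weight $1/3$. At energies where the quark masses, including the charm mass, are negligible, an unpolarized light quark is therefore converted with weight $\frac12(\frac89+\frac13)=\frac{11}{18}$. The corresponding weight in the colorless model is $\frac12$.

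We close with a remark on hadrons. The probabilities above refer to free quarks, and we have not calculated nucleon amplitudes. The flavor structure does, however, imply a selection rule that is independent of confinement.

Without quark mixing, the quark numbers $N_1$ and $N_2$ of the first two generations are conserved, with squarks included in the count. The condensate is invariant under $N_1-2N_2$ combined with a color rotation. If the Q-ball stays on its flat direction and is left unexcited, the hadrons must therefore conserve $N_1-2N_2$.

This number is $3$ for a nucleon and $-3$ for an antinucleon, so the reflection of one into the other is forbidden in this limit. A final state of baryon number $-1$ must have $N_2=-2$, and the lightest such state is the antihyperon $\bar\Xi$. The threshold in kinetic energy is then

$$m_\Xi-m_N+6|\omega|\simeq0.38\ {\rm GeV}+6|\omega| ,$$

above the chemical-potential cost $6|\omega|$ that follows from Ref. [5]. Producing an antinucleon requires quark mixing or an excited Q-ball.

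## III. Conclusions

We have shown that quark–antiquark conversion on a supersymmetric Q-ball is universal for a smooth wall and the full gauge structure of the MSSM. Each broken generator provides one channel, with the probability (14) and the error bound (5). The radii (15) reduce the error to second order and are given by Eq. (17) for an exponential wall. On the $udd$ Q-ball the gauginos convert eight quark states and the higgsinos convert four more.

These results assume a fixed background with a single profile and massless quarks. The error constants depend on the shape of the wall and have not been optimized. The rate of nucleon absorption, which requires a treatment of confinement, remains open.
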